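\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,upgreek}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[a4paper, margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kl}[2]{D_{\mathrm{KL}}({#1}\,\|\,{#2})}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\palg}{p_{\mathrm{alg}}}
\newcommand{\m}{\mathtt{m}}
\newcommand{\efact}{\varepsilon_{\mathrm{fact}}}
\newcommand{\elearn}{\varepsilon_{\mathrm{learn}}}
\newcommand{\tc}{\mathrm{TC}}
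\newcommand{\dtc}{\mathrm{DTC}}

\title{Second-order accuracy and minimax schedules for tau-leaping in masked discrete diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tau-leaping generates $N$ tokens in $K$ steps by revealing random blocks of coordinates in parallel. Its accuracy is usually measured by the factorization error, an upper bound on the KL divergence between the target and the output. For targets with local dependence this bound has order $N/K$, even after the schedule is optimized.

We bound the KL divergence itself and show that it is of second order. Suppose that conditioning changes the probability of a token by at most a constant factor, and that the target is spectrally independent with constant $\eta$. Then the cosine schedule has error $O(\eta\,\dtc/K^2)$, where $\dtc=O(N)$ is the dual total correlation. The bound holds for all $N$ and $K$ and tolerates learning error. For bounded $\eta$, the unmodified sampler thus reaches accuracy $\varepsilon$ in $O(\sqrt{N/\varepsilon})$ steps rather than $O(N/\varepsilon)$.

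We also prove a matching lower bound for every schedule. Over this class of targets, and for all $K\ge\log\eta$, the minimax error per unit of $\dtc$ has order $K^{-1}\log(1+\eta/K)$. Markov chains and correlated pairs illustrate the results.
\end{abstract}

\section{Introduction}

A masked diffusion model \citep{austin2021,sahoo2024,shi2024} samples a sequence $x=(x^1,\dots,x^N)$ from a target $\pi$ by filling in an initially masked string. The tau-leaping sampler \citep{campbell2022} does so in $K$ model calls. It follows a schedule $0=\beta_0<\dots<\beta_K=1$, where $\beta_k$ is the probability that a given coordinate is visible after $k$ steps. Tokens revealed in the same step are drawn independently, so the output law $\palg$ differs from $\pi$ even if the model is exact.

The standard analysis compares the two laws jointly with the random partition of the coordinates into steps. The resulting quantity is the factorization error $\efact$. \citet[Theorem~1]{secchi2026} express it through a dependence density $\rho$: for an exact model,
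\begin{equation}\label{eq:source}
\kl{\pi}{\palg}\ \le\ \efact(\beta)=N\sum_{k=1}^K\int_{\beta_{k-1}}^{\beta_k}(\beta_k-u)\rho(u)\,du .
\end{equation}
They deduce that if $\rho$ has a positive continuous limit as $N\to\infty$, then every smooth schedule has $\efact\asymp N/K$. In this regime, \eqref{eq:source} certifies a small error only when $K$ is of order $N$, the cost of sequential sampling.

The partition, however, is not part of the output. Two dependent coordinates share a step with probability about $1/K$. If the partition is observed, this event costs a constant amount of divergence. If it is hidden, the correlation of the two coordinates is merely weakened by a fraction $1/K$, and the KL divergence is quadratic in small perturbations. This suggests an error of order $N/K^2$. We determine when this is correct.

\paragraph{Contribution}
We consider targets for which conditioning changes the probability of a token by at most a factor $\kappa$, and we measure dependence by the spectral independence constant $\eta$, which is always at most $N$. Theorem~\ref{thm:main} bounds the terminal KL divergence for every schedule. For the cosine schedule it reads
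\[
\kl{\pi}{\palg}\le C\Bigl(\elearn+\frac{\eta\,\dtc(\pi)}{K^2}\Bigr),
\]
where $\elearn$ is the usual learning error and $C$ is polynomial in $\kappa$. No graph structure is assumed, and the vocabulary size does not appear. When $\kappa$, $\eta$ and $\rho$ are bounded, every smooth schedule has error $O(N\log K/K^2)$ under perfect learning (Corollary~\ref{cor:smooth}). The $N/K$ barrier then belongs to the bound \eqref{eq:source} and not to the sampler.

Theorem~\ref{thm:minimax} shows that the result is sharp. For a schedule chosen with knowledge of $N$, $K$ and $\eta$, the best possible guarantee has order
\[
\frac{\dtc(\pi)}{K}\,\log\Bigl(1+\frac{\eta}{K}\Bigr),\qquad K\ge\log\eta .
\]
In particular, the cosine schedule is minimax optimal up to a constant factor when $\eta\le K$. The hypothesis on $\kappa$ cannot be dropped (Proposition~\ref{prop:pairs}).

\paragraph{Related work}
The factorization error is well understood. \citet{li2025} bound it by total and dual total correlation, and \citet{lavenant2025} and \citet{chen2025} give exact formulas. \citet{chen2025}, \citet{zhao2026} and \citet{dmitriev2026} obtain errors of order $\tc/K$ or $\dtc/K$ up to logarithms. \citet{secchi2026} and \citet{wainwright2026} derive integral representations and the optimal leading constant. All these bounds are of first order in $1/K$.

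The fact that it matters whether the divergence is taken before or after averaging over the partition is not new: \citet{wu2026} separates the two round complexities. \citet{liang2026} prove lower bounds on the output error for targets with hard constraints, and \citet{wen2026} study adaptive decoding rules. \citet{anari2025} sample any target in $\tilde O(\sqrt N)$ rounds with a different algorithm, based on rejection, which queries many partial sequences per round. To our knowledge, neither the second-order bound for tau-leaping under spectral independence nor the minimax rate was known.

In continuous spaces, second-order KL bounds are available for Langevin dynamics \citep{mou2022} and for Gaussian diffusion models \citep{jain2025,jiao2025}. We borrow from these works the ideas of averaging the error given the current state and of comparing the sampler with an auxiliary process that has the correct marginals. Our auxiliary process relies on the Markovian projection principle of \citet{gyongy1986}. Lemma~\ref{lem:barrier} adapts the barrier method of \citet{batson2012}, which \citet{srivastava2013} used for random vectors. Sharp posterior transitions, on which our lower bound rests, also underlie the query lower bounds of \citet{chen2025} and \citet{chenwang2026}.

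\paragraph{Organization}
Section~\ref{sec:background} describes the sampler and reduces its error to one-step coupling problems. Section~\ref{sec:main} states the upper bounds, Section~\ref{sec:minimax} the minimax rate, and Section~\ref{sec:examples} the examples. The appendix contains the proofs.

\paragraph{Notation.}
The vocabulary $\x$ is finite and $\m$ is the mask symbol. A state is a vector $y\in(\x\cup\{\m\})^N$, with revealed set $U(y)$ and masked set $M(y)$. For $X\sim\pi$ and $i\in M(y)$, we write $\pi_i(\cdot\mid y)$ for the law of $X^i$ given $X^{U(y)}=y^{U(y)}$, and $\pi_i$ for its unconditional law. The state $y^{-j}$ is $y$ with coordinate $j$ masked. We set $\Delta_k:=\beta_k-\beta_{k-1}$ and $\dtc(\pi):=H(X)-\sum_iH(X^i\mid X^{-i})$. The letter $C$ denotes a quantity of the form $A\kappa^A$, with $A$ universal, that may change from line to line.

\section{Tau-leaping, factorization error and couplings}\label{sec:background}

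\paragraph{Exact process.}
Let $X\sim\pi$ and, independently, let $T_1,\dots,T_N$ be i.i.d.\ uniform on $[0,1]$. Let $Y_u$ be the state that shows $X^i$ if $T_i\le u$ and masks it otherwise, and let $\mu_u$ be its law. Forward in time, this Markov process reveals a masked coordinate $i$ with value $a$ at rate $\pi_i(a\mid Y_u)/(1-u)$. Backward in time, it masks each revealed coordinate independently at rate $1/u$.

\paragraph{Sampler.}
Tau-leaping starts from the fully masked state. At step $k$, from state $y$, it reveals each $i\in M(y)$ independently with probability $q_k:=\Delta_k/(1-\beta_{k-1})$ and draws its value from a predictor $p_\theta^i(\cdot\mid y)$. Let $\mathsf K_k$ be this kernel and $\palg$ the law after $K$ steps. The learning error is $\elearn:=\sum_k\elearn^k$, where
\[
\elearn^k:=q_k\,\E_{y\sim\mu_{\beta_{k-1}}}\sum_{i\in M(y)}\kl{\pi_i(\cdot\mid y)}{p_\theta^i(\cdot\mid y)} .
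\]
Perfect learning means $p_\theta^i(\cdot\mid y)=\pi_i(\cdot\mid y)$ for all $i$ and $y$.

\paragraph{Dependence density.}
Following \citet{secchi2026}, let
\[
\rho(u):=\frac1N\sum_{i\ne j}\E_S\,I(X^i;X^j\mid X^S),
\]
where $S$ contains each element of $[N]\setminus\{i,j\}$ independently with probability $u$. Their Lemma~2 states that $\dtc(\pi)=N\int_0^1u\rho(u)\,du$.

The output law does not depend on how the exact process moves from $\mu_{\beta_{k-1}}$ to $\mu_{\beta_k}$. We may therefore compare the sampler with any coupling of these two laws. Define
\[
\mathcal E_k:=\min\bigl\{\kl{\Gamma}{\mu_{\beta_{k-1}}\otimes\mathsf K_k}:\ \Gamma\text{ is a coupling of }\mu_{\beta_{k-1}}\text{ and }\mu_{\beta_k}\bigr\}.
\]

\begin{lemma}\label{lem:coupling}
For every target, predictor and schedule, $\kl{\pi}{\palg}\le\sum_{k=1}^K\mathcal E_k$. Moreover,
\begin{equation}\label{eq:first-order}
\mathcal E_k\le\elearn^k+N\int_{\beta_{k-1}}^{\beta_k}(\beta_k-u)\rho(u)\,du .
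\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:background}. The right side of \eqref{eq:first-order} is the cost of the coupling given by the exact process, and summing it recovers \eqref{eq:source}. Our gain comes from a better coupling.

\section{Second-order bounds for the terminal error}\label{sec:main}

We describe the target by two parameters $\kappa,\eta\ge1$.

\begin{assumption}[Bounded ratios]\label{ass:ratio}
The target has full support, and $\pi_i(a\mid y)\le\kappa\,\pi_i(a\mid y')$ for all states $y,y'$, all $i\in M(y)\cap M(y')$ and all $a\in\x$.
\end{assumption}

\begin{assumption}[Spectral independence]\label{ass:si}
For every state $y$ and all functions $g_i:\x\to\mathbb R$,
\[
\var\Bigl(\sum_{i\in M(y)}g_i(X^i)\Bigm|y\Bigr)\le\eta\sum_{i\in M(y)}\var\bigl(g_i(X^i)\mid y\bigr).
\]
\end{assumption}

By averaging, it suffices to check Assumption~\ref{ass:ratio} on states in which only $i$ is masked. Assumption~\ref{ass:si} is the variance form of the condition introduced by \citet{anari2020}. By Cauchy--Schwarz, every target satisfies it with $\eta=N$.

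The schedule enters our bound through the quantity
\[
\Lambda_\eta(\beta):=\max_{1\le k\le K}\ \min\Bigl\{\frac{\Delta_k}{\beta_{k-1}},\ \frac{\eta\,\Delta_k^2}{\beta_k(1-\beta_{k-1})}\Bigr\},
\]
with $\Delta_1/\beta_0=\infty$. The first entry of the minimum is what \eqref{eq:first-order} provides. The second is quadratic in the step size.

\begin{theorem}[Second-order bound]\label{thm:main}
Under Assumptions~\ref{ass:ratio} and~\ref{ass:si}, for every predictor and every schedule,
\[
\kl{\pi}{\palg}\le C\bigl(\elearn+\Lambda_\eta(\beta)\,\dtc(\pi)\bigr).
\]
\end{theorem}

The proofs for this section are in Appendix~\ref{app:main}. Within each step, we multiply the rates of the sampler by a factor that depends only on the time and the current state, chosen so that the marginals are exactly $\mu_u$. The cost of this correction is governed by the error in the rates averaged given the current state. The current state says little about which coordinates were revealed most recently, so the average is much smaller than the error itself.

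Making the quadratic entries of $\Lambda_\eta$ comparable leads to the cosine schedule, which \citet{zhang2025} obtained from Fisher--Rao geometry.

\begin{corollary}[Cosine schedule]\label{cor:cosine}
Under Assumptions~\ref{ass:ratio} and~\ref{ass:si}, the schedule $\beta_k=\sin^2(\uppi k/2K)$ satisfies
\[
\kl{\pi}{\palg}\le C\Bigl(\elearn+\frac{\eta\,\dtc(\pi)}{K^2}\Bigr),\qquad\text{and}\qquad\dtc(\pi)\le N\log\kappa .
\]
\end{corollary}

\begin{remark}
Under perfect learning, accuracy $\varepsilon$ is reached as soon as $K\ge C\sqrt{\eta\,\dtc/\varepsilon}$. The schedule uses no information on the target. The guarantees based on $\efact$ and $\dtc$ ask for $K$ of order $\dtc/\varepsilon$, up to logarithms.
\end{remark}

When $\rho$ is bounded, any fine schedule is of second order up to a logarithm.

\begin{corollary}[Bounded dependence density]\label{cor:smooth}
Under Assumptions~\ref{ass:ratio} and~\ref{ass:si}, every schedule with $h:=\max_k\Delta_k$ satisfies
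\[
\kl{\pi}{\palg}\le C\bigl(\elearn+\eta N\|\rho\|_\infty\,h^2\log(e/h)\bigr).
\]
\end{corollary}

\begin{remark}
\citet[Theorem~2]{secchi2026} assume that $\rho$ converges uniformly to a continuous profile $g$ and that $\beta_k=\beta(k/K)$ with $\beta\in\mathcal C^1$ increasing. They show that $\efact=\frac{N}{2K}\int_0^1g(\beta(t))\beta'(t)^2dt+o(N/K)$. Suppose also that $g\not\equiv0$, that $\kappa$ and $\eta$ stay bounded, and that learning is perfect. Then Corollary~\ref{cor:smooth} gives $\kl{\pi}{\palg}/\efact=O(\log K/K)$.
\end{remark}

\section{Minimax schedules}\label{sec:minimax}

In this section and the next, learning is perfect. Let $\mathcal P_N(\kappa,\eta)$ be the set of non-product targets with $N$ coordinates, on any finite vocabulary, that satisfy Assumptions~\ref{ass:ratio} and~\ref{ass:si}. The best guarantee that a $K$-step schedule can offer on this class is
\[
\mathcal R_{N,K}(\kappa,\eta):=\inf_\beta\ \sup_{\pi\in\mathcal P_N(\kappa,\eta)}\frac{\kl{\pi}{\palg}}{\dtc(\pi)} .
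\]

\begin{theorem}[Minimax rate]\label{thm:minimax}
There is a universal constant $c>0$ such that, for $\kappa\ge2$, $2\le\eta\le N$ and $K\ge\log\eta$,
\[
\frac cK\log\Bigl(1+\frac\eta K\Bigr)\ \le\ \mathcal R_{N,K}(\kappa,\eta)\ \le\ \frac CK\log\Bigl(1+\frac\eta K\Bigr).
\]
For $\eta\le3K$ the upper bound is attained by the cosine schedule. For $\eta>3K$ it is attained by a schedule that grows quadratically up to $K/\eta$ and geometrically afterwards.
\end{theorem}

The proof is in Appendix~\ref{app:minimax}. The hard targets are mixtures of two binary product measures, one of which has a small weight. We show that, on average over this weight, every parallel update lowers the probability of generating the rare component. Errors made in different steps therefore cannot cancel.

\begin{remark}
For $\eta=N$, Assumption~\ref{ass:si} is void and the rate is $K^{-1}\log(1+N/K)$. Thus, for $\log N\le K\le N^{0.99}$ say, the factor $\log N$ in the bound $\dtc\log N/K$ for target-agnostic schedules cannot be removed. This holds for the terminal error, and even for binary targets whose conditional probabilities all lie in $[1/3,2/3]$.
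\end{remark}

\begin{remark}[Scope]
We have not optimized the dependence on $\kappa$, and Theorem~\ref{thm:minimax} does not cover $K<\log\eta$. The lower bound is relative to $\dtc$. Taking independent copies of the hard targets preserves the ratio and makes $\dtc$ as large as desired, but we do not claim that their $\dtc$ is of order $N$ when $\eta$ is large. For bounded $\eta$, Proposition~\ref{prop:pairs} gives sharpness in terms of $N$.
\end{remark}

\section{Examples}\label{sec:examples}

The proofs for this section are in Appendix~\ref{app:examples}. The first example can be solved exactly.

\begin{proposition}[Correlated pairs]\label{prop:pairs}
Let $\pi$ consist of $N/2$ independent pairs of uniform signs, each pair having correlation $\gamma\in(0,1]$, and let $\varsigma:=\sum_k\Delta_k^2\ge1/K$. Assumption~\ref{ass:si} holds with $\eta=2$, and $\efact=\varsigma\,\dtc(\pi)$.
\begin{enumerate}
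\item[(i)] If $\gamma<1$, Assumption~\ref{ass:ratio} holds with $\kappa=\frac{1+\gamma}{1-\gamma}$, and every schedule has $\kl{\pi}{\palg}\ge\gamma^2N/(4K^2)$.
\item[(ii)] If $\gamma=1$, every schedule has $\kl{\pi}{\palg}\ge N/(4K)$.
\end{enumerate}
\end{proposition}

By (i), the order $\sqrt{N/\varepsilon}$ for the number of steps cannot be improved, even by a schedule tailored to the target. By (ii), spectral independence alone does not give second-order accuracy.

The next example is the basic model of local dependence in \citet{secchi2026}. Unless the chain is i.i.d., they show that $\efact\asymp N/K$ for every fixed smooth schedule.

\begin{proposition}[Stationary Markov chains]\label{prop:markov}
Let $\pi$ be the law of $N$ consecutive terms of a stationary Markov chain with transition matrix $P$ and positive stationary law $\varpi$. Suppose that $\sigma\varpi(b)\le P(a,b)\le\varpi(b)/\sigma$ for all $a,b$ and some $\sigma\in(0,1]$. Then Assumptions~\ref{ass:ratio} and~\ref{ass:si} hold with $\kappa=\sigma^{-8}$ and $\eta=4\sigma^{-2}$. Hence the cosine schedule has $\kl{\pi}{\palg}=O(N/K^2)$, with a constant depending only on $\sigma$.
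\end{proposition}

Every chain with positive transition probabilities satisfies this hypothesis for some $\sigma$.

\appendix

\section{Proof of Section \ref{sec:background}}\label{app:background}

\begin{proof}[Proof of Lemma \ref{lem:coupling}]
Glue optimal couplings into a Markov chain with marginals $\mu_{\beta_0},\dots,\mu_{\beta_K}$. By the chain rule, its divergence from the trajectory of the sampler is $\sum_k\mathcal E_k$. Since $\mu_1=\pi$, data processing gives the first claim.

The second claim is the one-step form of \eqref{eq:source}, and we include its short proof. Let $s=\beta_{k-1}$ and $t=\beta_k$, and use the coupling $(Y_s,Y_t)$ of the exact process. Put $S=U(Y_s)$ and $B=U(Y_t)\setminus S$. Given $Y_s$, the set $B$ has the same law as in the sampler. The cost of this coupling is therefore
\[
\elearn^k+\E_{S,B}\Bigl[\sum_{i\in B}H(X^i\mid X^S)-H(X^B\mid X^S)\Bigr].
\]
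Let $\mathsf h(u):=\sum_i\E\,H(X^i\mid X^{U(Y_u)\setminus\{i\}})$, so that $\mathsf h'=-N\rho$. The sum in the bracket has mean $(t-s)\mathsf h(s)$. By the entropy chain rule in the order of the $T_i$, the last entropy has mean $\int_s^t\mathsf h(u)\,du$. The difference is $N\int_s^t(t-u)\rho(u)\,du$.
\end{proof}

\section{Proofs of Section \ref{sec:main}}\label{app:main}

Assumptions~\ref{ass:ratio} and~\ref{ass:si} hold throughout. For $p\ge0$ and $q>0$ let $d(p\|q):=p\log(p/q)-p+q$. We use the elementary bounds
\begin{equation}\label{eq:d}
\frac{(p-q)^2}{2\max\{p,q\}}\le d(p\|q)\le\frac{(p-q)^2}{q}.
\end{equation}

Let $\HH:=\mathbb R^{[N]\times\x}$ with the Euclidean norm $|\omega|^2:=\sum_{i,a}\omega_{i,a}^2/\pi_i(a)$. Let $\Pi_y$ be the orthogonal projection onto the entries with $i\in M(y)$. Define $f(y)\in\HH$ by $f(y)_{i,a}=\pi_i(a\mid y)$ for $i\in M(y)$, the other entries being zero. If $y'$ is obtained from $y$ by revealing $j$ with value $b$, set
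\[
\delta_{j,b}(y):=\Pi_{y'}\bigl(f(y')-f(y)\bigr).
\]
Sums over pairs $(j,b)$ range over the masked coordinates $j$ of the current state and over $b\in\x$. For $0<u<1$ define
\[
\chi(u):=\frac{1}{(1-u)^2}\,\E_{y\sim\mu_u}\sum_{j,b}\pi_j(b\mid y)\,|\delta_{j,b}(y)|^2,
\qquad
\mathcal L_u(y):=\frac1u\sum_{j\in U(y)}\delta_{j,y^j}(y^{-j}),
\]
\[
W(u):=\chi'(u)+\Bigl(\frac1u+\frac{2\eta}{1-u}\Bigr)\chi(u).
\]
The function $\chi$ is a polynomial. It is a quadratic version of $N\rho$.

\subsection{Three lemmas}

\begin{lemma}\label{lem:influence}
For every state $y$, every $j\in M(y)$ and every $\omega\in\HH$, we have $\sum_b\pi_j(b\mid y)\delta_{j,b}(y)=0$ and
\[
|\delta_{j,b}(y)|^2\le\kappa^2\eta,\qquad
\sum_{j,b}\pi_j(b\mid y)\langle\omega,\delta_{j,b}(y)\rangle^2\le\kappa\eta^2|\omega|^2 .
\]
\end{lemma}

\begin{proof}
The identity is the tower property. For the bounds, work under the law of $X$ given $y$. Consider families $g=(g_i)_{i\in M(y)}$ of centered functions, with norm $\|g\|^2=\sum_i\E g_i(X^i)^2$. The operator $(\Sigma g)_j:=\E[\sum_ig_i(X^i)\mid X^j]$ is self-adjoint, and Assumption~\ref{ass:si} says that $0\preceq\Sigma\preceq\eta I$. Hence $\|\Sigma-I\|\le\eta$.

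Let $g_i$ be the centered version of $a\mapsto\omega_{i,a}/\pi_i(a)$. Then $\|g\|^2\le\kappa|\omega|^2$, and
\[
\langle\omega,\delta_{j,b}(y)\rangle=\bigl((\Sigma-I)g\bigr)_j(b)
=\E\Bigl[\frac{\pi_j(b\mid X^{-j})}{\pi_j(b\mid y)}\sum_{i\ne j}g_i(X^i)\Bigr].
\]
The middle expression gives the second bound. In the last expression, the ratio has mean one and is at most $\kappa$, so its second moment is at most $\kappa$. Cauchy--Schwarz gives $\langle\omega,\delta_{j,b}(y)\rangle^2\le\kappa\eta\|g\|^2$, which is the first bound.
\end{proof}

\begin{lemma}\label{lem:chi}
The following hold on $(0,1)$.
\begin{enumerate}
\item[(i)] $N\rho/\kappa\le\chi\le2\kappa N\rho$.
\item[(ii)] $\chi'(u)\ge-2(\eta-1)\chi(u)/(1-u)$.
\item[(iii)] $\E_{\mu_u}|\mathcal L_u|^2+\eta\chi(u)\le(1-u)W(u)$. In particular $W\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $(i,a)$, and let $S$ contain each element of $[N]\setminus\{i\}$ independently with probability $u$. Below, the indices $j,l$ differ from $i$. Write $f_S:=\pi_i(a\mid X^S)$, $D_j:=f_{S\cup\{j\}}-f_{S\setminus\{j\}}$ and $\varphi(u)=\varphi_{i,a}(u):=\E f_S^2$. By the tower property,
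\[
\varphi'=\sum_j\E D_j^2,\qquad\text{and so}\qquad\chi=\sum_{i,a}\varphi_{i,a}'/\pi_i(a).
\]
Now $I(X^i;X^j\mid X^{S\setminus\{j\}})$ is the mean over $X$ of $\sum_ad(f_{S\cup\{j\}}\|f_{S\setminus\{j\}})$. Thus (i) follows from \eqref{eq:d} and Assumption~\ref{ass:ratio}.

For $j\ne l$ let $R=S\setminus\{j,l\}$ and
\[
A=f_{R\cup\{j\}}-f_R,\qquad B=f_{R\cup\{l\}}-f_R,\qquad Z=f_{R\cup\{j,l\}}-f_R .
\]
Then $\E[ZA]=\E A^2$, $\E[ZB]=\E B^2$ and $\varphi''=\sum_{j\ne l}\E[Z^2-A^2-B^2]$. Given $(S,X^S)$, each $D_j$ with $j\notin S$ is a centered function of $X^j$. By Assumption~\ref{ass:si},
\[
\psi:=\sum_{j\ne l}\E[AB]=\frac{1}{(1-u)^2}\,\E\sum_{\substack{j,l\notin S\\ j\ne l}}D_jD_l
\le\frac{\eta-1}{(1-u)^2}\,\E\sum_{j\notin S}D_j^2=\frac{\eta-1}{1-u}\,\varphi'.
\]
Expanding squares gives
\begin{gather*}
0\le\sum_{j\ne l}\E(Z-A-B)^2=\varphi''+2\psi,\\
\E\Bigl(\frac1u\sum_{j\in S}D_j\Bigr)^2=\frac{\varphi'}u+\sum_{j\ne l}\E[(Z-B)(Z-A)]=\frac{\varphi'}u+\varphi''+\psi .
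\end{gather*}
Divide by $\pi_i(a)$ and sum over $(i,a)$. The first line yields (ii). Since $i$ is masked with probability $1-u$, the second yields $\E|\mathcal L_u|^2\le(1-u)(\chi'+\chi/u)+(\eta-1)\chi$, which implies (iii).
\end{proof}

The next lemma says that the marks of a sparse point process are nearly orthogonal. The supremum allows us to use weights that depend on the future.

\begin{lemma}\label{lem:barrier}
Let $\xi_1,\dots,\xi_n\in\HH$, where $n\le N$ is random, be the marks of a point process on $(s,v]$ with predictable intensity $\nu_u(d\xi)\,du$. Suppose that, for some $V>0$ and $\epsilon\in(0,1]$, all marks satisfy $|\xi|^2\le V$ and
\[
\int\langle\omega,\xi\rangle^2\,\nu_u(d\xi)\le\frac{\epsilon V}{v-s}\,|\omega|^2\qquad\text{for all $u$ and $\omega$}.
\]
Then
\[
\E\sup_{w\in[0,1]^n}\Bigl(\Bigl|\sum_lw_l\xi_l\Bigr|^2-4V\sum_lw_l^2\Bigr)\le2\epsilon\,\E\sum_l|\xi_l|^2 .
\]
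\end{lemma}

\begin{proof}
By scaling take $V=1$, and work in an orthonormal basis. Let $\sigma=\epsilon/(v-s)$ and $b_u=1+\sigma(u-s)\in[1,2]$. Let $u_l$ be the time of $\xi_l$, and define recursively
\[
A_u=\sum_{l:\,u_l\le u}\frac{\xi_l\xi_l^\top}{c_l},\qquad R_u=(b_uI-A_u)^{-1},\qquad c_l=1+\xi_l^\top R_{u_l-}\xi_l .
\]
Between marks, $\dot R=-\sigma R^2$. At a mark $\xi$, the Sherman--Morrison formula shows that $R$ increases by $R\xi\xi^\top R$. So $R$ stays positive definite, and it is bounded by a constant depending only on $N$. In particular $A_v\preceq2I$ and $R_u\succeq b_u^{-1}I$.

Let $\Phi_u=\tr(R_u-b_u^{-1}I)\ge0$, so that $\Phi_s=0$. Between marks, $\Phi$ decreases at speed $\sigma\tr(R^2-b^{-2}I)$. At a mark it increases by
\[
\xi^\top R^2\xi\le\xi^\top(R^2-b^{-2}I)\xi+|\xi|^2 .
\]
Since $R^2-b^{-2}I\succeq0$, the $\nu_u$-integral of the first term is at most $\sigma\tr(R^2-b^{-2}I)$. Hence $\E\Phi_u\le\E\sum_l|\xi_l|^2$ for every $u$.

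Put $d_l=\xi_l^\top(R_{u_l-}-b_{u_l}^{-1}I)\xi_l\ge0$. Then $c_l\le2+d_l$, and
\[
\E\sum_ld_l\le\sigma\int_s^v\E\Phi_u\,du\le\epsilon\,\E\sum_l|\xi_l|^2 .
\]
Finally, every $w\in[0,1]^n$ satisfies $|\sum_lw_l\xi_l|^2\le\|A_v\|\sum_lc_lw_l^2\le4\sum_lw_l^2+2\sum_ld_l$.
\end{proof}

\subsection{The one-step estimate}

\begin{proposition}\label{prop:step}
There is $c_\kappa\in(0,1/2]$, with $1/c_\kappa\le C$, such that the following holds. Let $s=\beta_{k-1}$, $t=\beta_k$ and $\Delta=t-s$. If $s>0$ and $\eta\Delta\le c_\kappa(1-s)$, then
\[
\mathcal E_k\le C\elearn^k+C\Delta^2\int_s^tW(u)\,du .
\]
\end{proposition}

\begin{proof}
We take $c_\kappa\le1/(2\kappa)$ and reduce it once more in Step~2. For $s\le u\le v\le t$ we have $1-u\ge(1-s)/2$, and Lemma~\ref{lem:chi}(ii) gives $\chi(u)\le e^2\chi(v)$. We use both facts freely. We also use Girsanov's formula for jump processes: if two processes have the same initial law and positive bounded rates $r_{j,b}/(1-u)$ and $r'_{j,b}/(1-u)$, the divergence between their path laws is $\int\frac{du}{1-u}\E\sum_{j,b}d(r_{j,b}\|r'_{j,b})$, with the expectation taken under the first process.

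\medskip
\emph{Step 1: a corrected process with exact marginals.}
We construct a process $(Y_u)_{s\le u\le t}$ with $Y_s\sim\mu_s$ that reveals $j$ with value $b$ at rate $r_{j,b}(u,Y_s,Y_{u-})/(1-u)$, where
\[
r_{j,b}(u,z,y):=\pi_j(b\mid z)\,\frac{\pi_j(b\mid y)}{\bar\pi_j^u(b\mid y)},
\qquad
\bar\pi_j^u(b\mid y):=\E\bigl[\pi_j(b\mid Y_s)\bigm|Y_u=y\bigr].
\]
The forward equation is a nonlinear ODE for the joint law $\gamma_u(z,y)$ of $(Y_s,Y_u)$. Its right side is smooth on the open set where all the sums $\sum_z\gamma(z,y)$ and $\sum_z\gamma(z,y)\pi_j(b\mid z)$ are positive. This set contains the initial condition, so a local solution exists. The solution is a probability vector because it solves a forward equation with positive rates.

By construction, $\E[r_{j,b}\mid Y_u=y]=\pi_j(b\mid y)$. So the law of $Y_u$ solves the forward equation of the exact process, and
\[
Y_u\sim\mu_u .
\]
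As $\mu_u$ is bounded below on $[s,t]$, the solution stays in a compact subset of the open set, and it extends to all of $[s,t]$. From now on $\E$ refers to this process. Assumption~\ref{ass:ratio} gives $r_{j,b}\le\kappa\,\pi_j(b\mid Y_s)$, and hence
\begin{equation}\label{eq:rate}
r_{j,b}\le\kappa^2\,\pi_j(b\mid y')\qquad\text{for every state $y'$ with }j\in M(y').
\end{equation}

The kernel $\mathsf K_k$ is obtained by running the rates $p_\theta^j(b\mid Y_s)/(1-u)$ on $(s,t]$. We may assume that they are positive, since otherwise $\elearn^k=\infty$. For positive numbers with $r\le\kappa m$ we have
\begin{equation}\label{eq:triangle}
d(r\|p)\le C\bigl(d(r\|m)+d(m\|p)\bigr).
\end{equation}
Indeed, with $x=\log(m/p)$, we have $d(r\|p)=d(r\|m)+d(m\|p)+(r-m)x$. The last term is at most $(r-m)^2/m+\kappa m\min\{x^2,|x|\}$. Now use \eqref{eq:d} and $d(m\|p)=m(x-1+e^{-x})\ge m\min\{x^2,|x|\}/e$.

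Define the error in the rates by
\[
G_u:=\Pi_{Y_u}\bigl(f(Y_u)-f(Y_s)\bigr).
\]
For $j\in M(Y_u)$, the entries of $\E[G_u\mid Y_u]$ are $\pi_j(b\mid Y_u)-\bar\pi_j^u(b\mid Y_u)$. Apply data processing, Girsanov's formula, \eqref{eq:triangle} with $m=\pi_j(b\mid Y_s)$, and \eqref{eq:d}. This gives
\begin{equation}\label{eq:cost}
\mathcal E_k\le C\elearn^k+\frac{C}{1-s}\int_s^t\E\bigl|\E[G_v\mid Y_v]\bigr|^2\,dv .
\end{equation}
We fix $v\in(s,t]$ and bound the integrand.

\medskip
\emph{Step 2: the error before averaging.}
We claim that
\begin{equation}\label{eq:G}
\E|G_\tau|^2\le C(\tau-s)(1-s)\chi(v),\qquad s\le\tau\le v .
\end{equation}
The difference $r_{j,b}-\pi_j(b\mid Y_u)$ equals $\pi_j(b\mid Y_s)-\bar\pi_j^u(b\mid Y_u)$ times a factor in $(0,\kappa]$. Therefore
\begin{equation}\label{eq:r-pi}
\E\sum_{j,b}\frac{(r_{j,b}-\pi_j(b\mid Y_u))^2}{\pi_j(b\mid Y_u)}\le C\,\E\bigl|G_u-\E[G_u\mid Y_u]\bigr|^2\le C\,\E|G_u|^2 .
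\end{equation}
The vector $G_\tau$ is a projection of the sum of $\delta_{j,b}(Y_{u-})$ over the jumps in $(s,\tau]$. By \eqref{eq:rate}, the martingale part of this sum has second moment at most $C\int_s^\tau(1-u)\chi(u)\,du$. By the identity in Lemma~\ref{lem:influence}, its compensator is
\[
\int_s^\tau\frac{du}{1-u}\sum_{j,b}\bigl(r_{j,b}-\pi_j(b\mid Y_u)\bigr)\delta_{j,b}(Y_u).
\]
By Cauchy--Schwarz, the last bound of Lemma~\ref{lem:influence} and \eqref{eq:r-pi}, the inner sum has second moment at most $C\eta^2\E|G_u|^2$. Thus
\[
\E|G_\tau|^2\le C(\tau-s)(1-s)\chi(v)+Cc_\kappa^2\sup_{s\le u\le\tau}\E|G_u|^2 .
\]
The right side is nondecreasing in $\tau$. Choosing $c_\kappa$ with $Cc_\kappa^2\le1/2$ proves \eqref{eq:G}.

\medskip
\emph{Step 3: the backward rates.}
Define $\lambda_j=\lambda_j(u,Y_u,Y_v)\ge0$ by requiring that, for all bounded measurable $g$,
\begin{equation}\label{eq:lambda}
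\E\sum_{\text{jumps }(u,j)}g_j(u,Y_u,Y_v)=\int_s^v\frac{du}{u}\,\E\sum_{j\in U(Y_u)}\lambda_j\,g_j(u,Y_u,Y_v).
\end{equation}
Here $(u,j)$ is a jump if $j$ is revealed at time $u\in(s,v]$, and paths are right-continuous. The density $\lambda$ exists because the rates are bounded and every compatible pair of values of $(Y_u,Y_v)$ has positive probability. For the exact process it would equal one. Let $\mathcal J(u):=u^{-1}\E\sum_{j\in U(Y_u)}d(\lambda_j\|1)$. We claim that
\begin{equation}\label{eq:J}
\int_s^\tau\mathcal J(u)\,du\le C\Delta(\tau-s)\chi(v),\qquad s\le\tau\le v .
\end{equation}

Let $\Gamma$ be the law of our process on $[s,v]$. Let $P^\tau$ be the law of the process that starts from $\mu_s$, has the exact rates up to time $\tau$, and has rates $r_{j,b}(u,Y_\tau,Y_{u-})/(1-u)$ afterwards. Girsanov's formula, with \eqref{eq:d}, \eqref{eq:r-pi} and \eqref{eq:G}, gives
\[
\kl{\Gamma}{P^\tau}\le\frac{C}{1-s}\Bigl(\int_s^\tau\E|G_u|^2du+(v-\tau)\E|G_\tau|^2\Bigr)\le C\Delta(\tau-s)\chi(v).
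\]
Under $P^\tau$, the paths before and after $\tau$ are independent given $Y_\tau$. So, given $(Y_\tau,Y_v)$, the path read backward from $\tau$ masks each revealed coordinate at rate $1/u$. By the exponential martingale of this reversed process, the variable
\[
\exp\Bigl(\sum_{\text{jumps }(u,j),\ u\le\tau}g_j-\int_s^\tau\frac{du}{u}\sum_{j\in U(Y_u)}(e^{g_j}-1)\Bigr)
\]
has mean one under $P^\tau$, for every bounded $g_j=g_j(u,Y_u,Y_v)$. The Donsker--Varadhan inequality and \eqref{eq:lambda} now give
\[
\int_s^\tau\frac{du}{u}\,\E\sum_{j\in U(Y_u)}(\lambda_jg_j-e^{g_j}+1)\le\kl{\Gamma}{P^\tau}.
\]
Take for $g_j$ the truncation of $\log\lambda_j$ to $[-n,n]$. As $n\to\infty$, the summands are nonnegative and increase to $d(\lambda_j\|1)$. This proves \eqref{eq:J}.

\medskip
\emph{Step 4: decomposition of the averaged error.}
At time $u$, let $y^\downarrow$ be obtained from $y$ by keeping each revealed coordinate independently with probability $s/u$. Write $\E^\downarrow$ for the mean over this thinning. Note that $Y_u^\downarrow\sim\mu_s$. Set
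\[
F_u(y):=\E^\downarrow f(y^\downarrow),\qquad
\phi^u_{j,b}(y):=\frac su\,\E^\downarrow\delta_{j,b}(y^\downarrow),
\]
and for $j\in U(y)$ write $\phi_j^u[y]:=\phi^u_{j,y^j}(y^{-j})$. On the entries with $i\in M(y)$,
\[
F_u(y)-F_u(y^{-j})=\phi_j^u[y],\qquad
\partial_uF_u(y)=-\frac1u\sum_{j\in U(y)}\phi_j^u[y].
\]
Since $F_s=f$, following $F_u(Y_u)$ along a path shows that, on the entries with $i\in M(Y_v)$,
\[
F_v(Y_v)-f(Y_s)=\sum_{\text{jumps }(u,j)}\phi_j^u[Y_u]-\int_s^v\frac{du}{u}\sum_{j\in U(Y_u)}\phi_j^u[Y_u].
\]
Condition on $Y_v$ and use \eqref{eq:lambda}. We get $\E[G_v\mid Y_v]=Z_0+\Pi_{Y_v}(Z_+-Z_-)$, where
\[
Z_0:=\Pi_{Y_v}\bigl(f(Y_v)-F_v(Y_v)\bigr),\qquad
Z_\pm:=\E\Bigl[\int_s^v\frac{du}{u}\sum_{j\in U(Y_u)}(\lambda_j-1)_\pm\,\phi_j^u[Y_u]\Bigm|Y_v\Bigr].
\]

The term $Z_0$ is a fixed function of $Y_v\sim\mu_v$, so its norm can be computed under the exact process. There, by the backward description, $Z_0=\E[G_v\mid Y_v]=\Pi_{Y_v}\E[\int_s^v\mathcal L_u(Y_u)\,du\mid Y_v]$. By Jensen's inequality and Lemma~\ref{lem:chi}(iii),
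\begin{equation}\label{eq:Z0}
\E|Z_0|^2\le\Delta(1-s)\int_s^tW(u)\,du .
\end{equation}

\medskip
\emph{Step 5: the positive part.}
Give each jump the mark $\xi=\phi^u_{j,b}(Y_{u-})=\phi_j^u[Y_u]$. By Jensen's inequality, \eqref{eq:rate} with $y'=Y_{u-}^\downarrow$, and Lemma~\ref{lem:influence}, the hypotheses of Lemma~\ref{lem:barrier} hold with
\[
V=\kappa^2\eta,\qquad\epsilon=\frac{2\kappa\eta(v-s)}{1-s}\le1 .
\]
In the same way, $Y_u^\downarrow\sim\mu_s$ gives $\E\sum|\xi|^2\le2\kappa^2(v-s)(1-s)\chi(s)$. Hence
\begin{equation}\label{eq:orth}
\E\sup_{w\in[0,1]^n}\Bigl(\Bigl|\sum_lw_l\xi_l\Bigr|^2-4\kappa^2\eta\sum_lw_l^2\Bigr)\le C\eta(v-s)^2\chi(s).
\end{equation}
Give the jump $(u,j)$ the weight $w=(1-1/\lambda_j)_+\in[0,1]$. By \eqref{eq:lambda}, we have $Z_+=\E[\sum_lw_l\xi_l\mid Y_v]$. By \eqref{eq:lambda} and \eqref{eq:d},
\[
\E\sum_lw_l^2=\int_s^v\frac{du}{u}\,\E\sum_{j:\,\lambda_j>1}\frac{(\lambda_j-1)^2}{\lambda_j}\le2\int_s^v\mathcal J(u)\,du .
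\]
With \eqref{eq:J} and \eqref{eq:orth}, this gives
\begin{equation}\label{eq:Z+}
\E|Z_+|^2\le C\eta\Delta^2\chi(v).
\end{equation}

\medskip
\emph{Step 6: the negative part.}
Fix $u\in(s,v)$. Put $w_j=(1-\lambda_j)_+\in[0,1]$, so that $w_j^2\le2d(\lambda_j\|1)$. Draw $Y_u^\downarrow$ with fresh randomness, and let $B=U(Y_u)\setminus U(Y_u^\downarrow)$. Given the path, each $j\in U(Y_u)$ lies in $B$ with probability $(u-s)/u$. On that event, $Y_u^\downarrow$ is a thinning of $Y_u^{-j}$. Therefore
\[
\zeta_u:=\frac1u\sum_{j\in U(Y_u)}w_j\,\phi_j^u[Y_u]=\frac{s}{u(u-s)}\,\E^\downarrow\sum_{j\in B}w_j\,\delta_{j,Y_u^j}(Y_u^\downarrow).
\]
The pair $(Y_u^\downarrow,Y_u)$ has the law of the exact process at times $s$ and $u$. So the vectors $\delta_{j,Y_u^j}(Y_u^\downarrow)$, $j\in B$, are distributed as the marks $\delta_{j,b}(Y_s)$ of the jumps of the exact process on $(s,u]$. The exact rates also satisfy \eqref{eq:rate}, so these marks satisfy \eqref{eq:orth} with $u$ in place of $v$. It follows that
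\[
\E|\zeta_u|^2\le\frac{C\eta}{(u-s)^2}\Bigl(\E\sum_{j\in B}w_j^2+(u-s)^2\chi(s)\Bigr)\le C\eta\Bigl(\frac{\mathcal J(u)}{u-s}+\chi(v)\Bigr).
\]
For $0<x\le v-s$, Cauchy--Schwarz and \eqref{eq:J} give
\[
\int_{s+x/2}^{s+x}\sqrt{\frac{\mathcal J(u)}{u-s}}\,du\le\sqrt{C\Delta\,x\,\chi(v)} .
\]
Sum this over $x=2^{-n}(v-s)$, $n\ge0$. By Jensen's and Minkowski's inequalities,
\begin{equation}\label{eq:Z-}
\E|Z_-|^2\le\Bigl(\int_s^v(\E|\zeta_u|^2)^{1/2}du\Bigr)^2\le C\eta\Delta^2\chi(v).
\end{equation}

To conclude, insert \eqref{eq:Z0}, \eqref{eq:Z+} and \eqref{eq:Z-} into \eqref{eq:cost}, and use $\eta\chi(v)\le(1-s)W(v)$ from Lemma~\ref{lem:chi}(iii).
\end{proof}

\subsection{Summing over the steps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Integration by parts gives $\int_0^1u(1-u)\chi'=\int_0^1(2u-1)\chi$. With Lemma~\ref{lem:chi}(i), we obtain
\begin{equation}\label{eq:intW}
\int_0^1u(1-u)W(u)\,du=(1+2\eta)\int_0^1u\chi(u)\,du\le C\eta\,\dtc(\pi).
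\end{equation}
Integrating Lemma~\ref{lem:chi}(ii) against $u(1-u)$ gives $\int_0^1\chi\le2\eta\int_0^1u\chi$. Hence
\begin{equation}\label{eq:intrho}
N\int_0^1\rho(u)\,du\le C\eta\,\dtc(\pi).
\end{equation}

Write $\Lambda=\Lambda_\eta(\beta)$, and consider a step $[s,t]$ of length $\Delta$. If $\Delta\le\Lambda s$, the integral term in \eqref{eq:first-order} is at most $\Lambda N\int_s^tu\rho$. Otherwise $\eta\Delta^2\le\Lambda t(1-s)$, and there are three cases.
\begin{enumerate}
\item[(a)] Suppose $\Delta>s$. Then $t<2\Delta$, so $\Delta\le2\Lambda/\eta$. The integral term in \eqref{eq:first-order} is at most $(2\Lambda/\eta)N\int_s^t\rho$.
\item[(b)] Suppose $\Delta\le s$ and $\eta\Delta>c_\kappa(1-s)$. Then $\Delta\le\Lambda t/c_\kappa\le2\Lambda s/c_\kappa$. The integral term in \eqref{eq:first-order} is at most $C\Lambda N\int_s^tu\rho$.
\item[(c)] Suppose $\Delta\le s$ and $\eta\Delta\le c_\kappa(1-s)$. Then $\Delta^2\le(4\Lambda/\eta)u(1-u)$ for $u\in[s,t]$. Proposition~\ref{prop:step} gives $\mathcal E_k\le C\elearn^k+(C\Lambda/\eta)\int_s^tu(1-u)W$.
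\end{enumerate}
All these integrands are nonnegative. Sum over the steps, and apply Lemma~\ref{lem:coupling}, \eqref{eq:intW} and \eqref{eq:intrho}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cosine}]
With $\vartheta=\uppi/(2K)$,
\[
\Delta_k=\sin\vartheta\,\sin((2k-1)\vartheta)\le2\vartheta\sin(k\vartheta)\cos((k-1)\vartheta)=2\vartheta\sqrt{\beta_k(1-\beta_{k-1})}.
\]
So $\Lambda_\eta(\beta)\le\uppi^2\eta/K^2$, and Theorem~\ref{thm:main} applies. Subadditivity of entropy and Assumption~\ref{ass:ratio} give $\dtc(\pi)\le\sum_iI(X^i;X^{-i})\le N\log\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Proposition~\ref{prop:step} applies to the steps with $h\le s\le1-\eta h/c_\kappa$. These steps, if there are any, lie in $[h,1-h]$. Apart from learning error, they cost at most
\[
Ch^2\int_h^{1-h}W(u)\,du\le C\eta\|\chi\|_\infty h^2\log(e/h),
\]
and $\|\chi\|_\infty\le2\kappa N\|\rho\|_\infty$. The other steps have total length at most $2h+\eta h/c_\kappa$. By \eqref{eq:first-order}, they cost at most $C\eta N\|\rho\|_\infty h^2$ apart from learning error.
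\end{proof}

\section{Proofs of Section \ref{sec:minimax}}\label{app:minimax}

\begin{proof}[Proof of Theorem \ref{thm:minimax}, upper bound]
If $\eta\le3K$, use Corollary~\ref{cor:cosine}. Otherwise $K\ge\log\eta>1$. Let $K_1=\lfloor K/2\rfloor\ge K/3$ and $u_*=K/\eta<1/3$. For $k\le K_1$ set $\beta_k=u_*(k/K_1)^2$, so that
\[
\frac{\eta\Delta_k^2}{\beta_k(1-\beta_{k-1})}\le\frac{6\eta u_*}{K_1^2}\le\frac{54}K .
\]
Let the remaining points grow geometrically from $u_*$ to $1$. For these steps,
\[
\frac{\Delta_k}{\beta_{k-1}}\le\Bigl(\frac\eta K\Bigr)^{2/K}-1\le\frac{7}{K}\log\frac\eta K,
\]
because $(2/K)\log(\eta/K)\le2$. Theorem~\ref{thm:main} gives the claim.
\end{proof}

For the rest of this section, $c$ and $C$ are universal positive constants, and $C_n$ depends only on $n$.

\subsection{A family of two-component mixtures}

For $q\in[0,1]$ let $\nu_q$ be the law on $\{-1,1\}$ with $\nu_q(1)=(1+q)/3$. Then $\nu_q=q\nu_1+(1-q)\nu_0$ and $\nu_1(\xi)/\nu_0(\xi)=2^\xi$. For $x\in\Z$ and $m\ge2$ set
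\[
p(x):=\frac{2^x}{1+2^x},\qquad\pi^x:=p(x)\,\nu_1^{\otimes m}+(1-p(x))\,\nu_0^{\otimes m}.
\]
If the revealed tokens sum to $S$, the first component has posterior weight $p(x+S)$, and each masked token has law $\nu_{p(x+S)}$. So $\pi^x\in\mathcal P_m(2,m)$. Appending independent uniform coordinates changes neither $\dtc$ nor the sampling error, and preserves both assumptions. We may therefore use any $m\le\eta$.

Let $\E_q$ denote expectation when $S_n$ is a sum of $n$ independent tokens with law $\nu_q$. Revealing $n$ tokens, exactly or in parallel, acts on the posterior log-odds through the kernels
\begin{align*}
Q_nh(x)&:=p(x)\,\E_1h(x+S_n)+(1-p(x))\,\E_0h(x+S_n),\\
\hat Q_nh(x)&:=\E_{p(x)}h(x+S_n).
\end{align*}
We have $Q_n=Q_1^n$ and $Q_np=p$. Also $Q_n=\hat Q_n$ for $n\le1$.

Let $\mathcal C$ be the set of nondecreasing functions $h:\Z\to[0,1]$ with $h(x)+h(-x)=1$ and $h(x)\le2^{(x+1)/2}$. It contains $p$. For $x\le-2$ we have $p(x)\le1/5$, so $\E_{p(x)}2^{S_1/2}=(4+p(x))/(3\sqrt2)\le0.99$. Hence
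\begin{equation}\label{eq:decay}
\hat Q_nh(x)\le2^{(x+1)/2}(0.99)^n\qquad\text{for }h\in\mathcal C,\ x\le-2 .
\end{equation}
The kernel $\hat Q_n$ preserves monotonicity, since $\nu_q$ is stochastically increasing in $q$. It preserves the symmetry, since $\nu_{1-q}$ is the reflection of $\nu_q$. Thus $\hat Q_n\mathcal C\subseteq\mathcal C$.

For $0\le\alpha\le1/4$ define
\[
\mathcal I_\alpha(g):=\sum_{x\in\Z}2^{\alpha x}\,\frac{g(x)}{p(x)} .
\]
Under both kernels, the law of the $n$ tokens is within total variation $np(x)$ of $\nu_0^{\otimes n}$. So every nondecreasing $h$ satisfies
\begin{equation}\label{eq:summable}
|(Q_n-\hat Q_n)h(x)|\le2n\,p(x)\bigl(h(x+n)-h(x-n)\bigr).
\end{equation}
For $h\in\mathcal C$ the right side is at most $C_np(x)2^{-|x|/2}$, so the sums below converge absolutely. Bayes' rule gives $Q_1g(x)/p(x)=\E_1[(g/p)(x+S_1)]$, and therefore
\begin{equation}\label{eq:shift}
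\mathcal I_\alpha(Q_ng)=\bigl(\E_12^{-\alpha S_1}\bigr)^n\,\mathcal I_\alpha(g).
\end{equation}

\begin{lemma}\label{lem:deficit}
There is a universal $\alpha_0\in(0,1/4]$ such that, for all $n\ge1$, $\alpha\in(0,\alpha_0]$ and $h\in\mathcal C$,
\[
\mathcal I_\alpha\bigl((Q_n-\hat Q_n)h\bigr)\ge c\min\{n-1,\,1/\alpha\}.
\]
\end{lemma}

\begin{proof}
Write $g=(Q_n-\hat Q_n)h$ and $p=p(x)$. The case $n=1$ is trivial.

\emph{Step 1: large blocks.} Let $n$ be large, and split the sum into three ranges.

For $x\ge-1$ we have $p\ge1/3$. For every $z\in\Z$, the definition of $\mathcal C$ gives $1-h(z)=h(-z)\le2\sqrt{1-p(z)}$. By Jensen's inequality,
\[
g(x)\ge-Q_n(1-h)(x)\ge-2\sqrt{1-p(x)}\ge-2^{1-x/2}.
\]
This range contributes at least $-C$.

For $-n/100\le x\le-2$, inequality \eqref{eq:decay} gives $\hat Q_nh(x)/p\le3\,(2^{1/200}\cdot0.99)^n$, which tends to zero. Since $h(0)=1/2$, we also have $Q_nh(x)/p\ge\frac12\PP_1(S_n\ge n/100)$, which tends to $1/2$. So $g(x)/p\ge1/4$, and this range contributes at least $\frac18(\min\{n/100,1/\alpha\}-2)$.

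For $x<-n/100$ we have $np\le1$. Using $\nu_p\le(1+p)\nu_0$ and $\E_0h(x+S_n)\le2^{(x+1)/2}$,
\[
g(x)\ge\bigl(1-p-(1+p)^n\bigr)\,\E_0h(x+S_n)\ge-3np\,2^{(x+1)/2}.
\]
This range contributes at least $-Cn2^{-n/200}$, which is bounded.

Altogether $\mathcal I_\alpha(g)\ge c\min\{n,1/\alpha\}-C$. Hence there is a universal $n_0$ such that the claim holds for $n>n_0$ and $\alpha\le1/n_0$.

\emph{Step 2: small blocks.} Let $2\le n\le n_0$. By \eqref{eq:summable}, $|\mathcal I_\alpha(g)-\mathcal I_0(g)|\le C_n\alpha$. It therefore suffices to bound $\mathcal I_0(g)$ away from zero uniformly in $h$. Now $h$ is the distribution function of an integer variable $\Theta$ with $\PP(|\Theta|\le5)\ge1-2h(-5)\ge1/2$. So $h$ is a mixture of step functions. By \eqref{eq:summable} and Fubini's theorem, it suffices to show that $\mathcal I_0(g)>0$ when $h=\mathbf 1_{[z,\infty)}$, for each $z\in\Z$.

Let $h_i(x)$ be the mean of $h(x+S_n)$ when $i$ of the independent tokens have law $\nu_1$ and the others have law $\nu_0$. Then
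\[
Q_nh=h_0+p\sum_{i=1}^n(h_i-h_{i-1}),\qquad
\hat Q_nh=h_0+p\sum_{i=1}^n\psi_i(p)\,(h_i-h_{i-1}),
\]
where $\psi_i(q):=\PP(\mathrm{Bin}(n,q)\ge i)/q$. Let $R_i$ be a sum of $i-1$ tokens with law $\nu_1$ and $n-i$ tokens with law $\nu_0$. Then $h_i(x)-h_{i-1}(x)=\frac13\PP(x+R_i\in\{z-1,z\})$, so
\[
\mathcal I_0(g)=\frac13\sum_{z'\in\{z-1,z\}}\E\Bigl[n-\sum_{i=1}^n\psi_i(p_i)\Bigr],\qquad p_i:=p(z'-R_i).
\]
Couple the sums so that $R_1\le\dots\le R_n$. Then $p_1\ge\dots\ge p_n$, and $p_1>p_2$ with positive probability. Put
\[
\Psi_i(q):=\sum_{j\le i}\psi_j(q)=\frac{\E\min\{\mathrm{Bin}(n,q),\,i\}}{q}.
\]
The numerator vanishes at $0$, and it is concave because its derivative is $n\PP(\mathrm{Bin}(n-1,q)<i)$. So $\Psi_i$ is nonincreasing. Moreover $\Psi_n=n$, and $\Psi_1(q)=\sum_{j=0}^{n-1}(1-q)^j$ is strictly decreasing. Summation by parts gives
\[
n-\sum_{i=1}^n\psi_i(p_i)=\sum_{i=1}^{n-1}\bigl(\Psi_i(p_{i+1})-\Psi_i(p_i)\bigr).
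\]
This is nonnegative, and it is positive when $p_1>p_2$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:minimax}, lower bound]
Fix a schedule, and let $r$ be the supremum of $\kl{\pi}{\palg}/\dtc(\pi)$ over the class. Let $\ell\le m$ be positive integers with $2\le m\le\eta$. Draw i.i.d.\ uniform times $T_1,\dots,T_m$, and reveal coordinate $i$ at the step whose interval $(\beta_{k-1},\beta_k]$ contains $T_i$. This reproduces the blocks of the sampler. Let $n_k$ be their sizes. Let $D_\ell$ be $\ell$ minus the number of blocks occupied by the $\ell$ earliest coordinates.

\emph{Step 1: from collisions to error.} We claim that
\begin{equation}\label{eq:collisions}
r\ge c\,(\E D_\ell)^2/\ell^3 .
\end{equation}
Let $\hat p(x)$ be the mean of $p(x+S_m)$ when the $m$ tokens are produced by the sampler for $\pi^x$. Then $\hat p=\E[\hat Q_{n_1}\cdots\hat Q_{n_K}p]$. We have the telescoping identity
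\[
p-\hat Q_{n_1}\cdots\hat Q_{n_K}p=\sum_{k=1}^KQ_{n_1+\dots+n_{k-1}}(Q_{n_k}-\hat Q_{n_k})h^{(k)},
\]
where $h^{(k)}:=\hat Q_{n_{k+1}}\cdots\hat Q_{n_K}p\in\mathcal C$. Apply $\mathcal I_\alpha$ with $\alpha=\alpha_0/\ell$. By \eqref{eq:shift} and Lemma~\ref{lem:deficit}, every term is nonnegative. If $n_1+\dots+n_{k-1}<\ell$, the factor in \eqref{eq:shift} is at least $1/2$, so the term is at least $c\min\{(n_k-1)_+,\ell\}$. Summing these terms gives
\[
\mathcal I_\alpha(p-\hat p)\ge c\,\E D_\ell .
\]

For an upper bound, pass the tokens through the channel that returns a Bernoulli variable with parameter $p(x+S_m)$. Data processing and \eqref{eq:d} give
\[
\kl{\pi^x}{\palg}\ge\frac{(p(x)-\hat p(x))_+^2}{2p(x)} .
\]
Let $Z$ be the mixture label. Since $H(X)\le H(Z)+\sum_iH(X^i\mid Z)$ and $H(X^i\mid X^{-i})\ge H(X^i\mid Z)$,
\[
\dtc(\pi^x)\le H(Z)\le C\,p(x)(1+|x|)\min\{1,2^{-x}\}.
\]
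By the definition of $r$,
\[
\mathcal I_\alpha(p-\hat p)\le C\sqrt r\sum_{x\in\Z}2^{\alpha x}\sqrt{(1+|x|)\min\{1,2^{-x}\}}\le C\sqrt r\,\alpha^{-3/2}.
\]
Comparing the two bounds on $\mathcal I_\alpha(p-\hat p)$ proves \eqref{eq:collisions}.

\emph{Step 2: the case $\eta<64K$.} Take $\ell=m=\min\{\lfloor\eta\rfloor,K+1\}\ge2$. By concavity, the mean number of nonempty blocks is
\[
\sum_k\bigl(1-(1-\Delta_k)^m\bigr)\le K\bigl(1-(1-1/K)^m\bigr)=\sum_{j=0}^{m-1}(1-1/K)^j .
\]
Hence $\E D_m\ge\sum_{j<m}(1-e^{-j/K})\ge m(m-1)/(4K)$. By \eqref{eq:collisions}, $r\ge cm/K^2$. Since $m\ge\eta/64$ and $\eta/K\ge\log(1+\eta/K)$, the claim follows.

\emph{Step 3: the case $\eta\ge64K$.} Let $J=\lfloor\log_{16}(\eta/4K)\rfloor$, so that $1\le J\le K$. One of the intervals $(16^{-j},16^{1-j}]$, $1\le j\le J$, contains at most $K/J$ points of the schedule. It meets at most $K':=\lfloor K/J\rfloor+1\le2K/J$ steps. For this $j$, take $\ell=8K'$ and $m=2K'\,16^j\le\eta$.

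Let $N_1$ and $N_2$ count the times $T_i$ below the left and the right endpoint of this interval. Their means are $\ell/4$ and $4\ell$, and Chebyshev's inequality gives $\PP(N_2\ge\ell)\ge1/2$. At least $\min\{\ell,N_2\}-N_1$ of the $\ell$ earliest times fall in the interval, and they occupy at most $K'$ blocks. So
\[
\E D_\ell\ge\E\min\{\ell,N_2\}-\E N_1-K'\ge\frac\ell2-\frac\ell4-\frac\ell8=\frac\ell8 .
\]
By \eqref{eq:collisions}, $r\ge c/\ell\ge cJ/(16K)$. Since $J$ is comparable to $\log(1+\eta/K)$, the proof is complete.
\end{proof}

\section{Proofs of Section \ref{sec:examples}}\label{app:examples}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
The pairs stay independent given any state, so $\eta=2$ is admissible. All conditional probabilities lie in $[\frac{1-\gamma}2,\frac{1+\gamma}2]$, which gives $\kappa$. The sampler treats the pairs independently. The two members of a pair share a step with probability $\varsigma$. In that case they are drawn independently, and otherwise they have the correct law. The $\dtc$ of a pair is its mutual information, so $\efact=\varsigma\,\dtc(\pi)$. The output pairs have uniform marginals and correlation $\gamma(1-\varsigma)$, so
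\[
\kl{\pi}{\palg}=\frac N2\,D_{\mathrm{KL}}\Bigl(\mathrm{Bern}\bigl(\tfrac{1+\gamma}2\bigr)\Bigm\|\mathrm{Bern}\bigl(\tfrac{1+\gamma(1-\varsigma)}2\bigr)\Bigr).
\]
By Pinsker's inequality this is at least $N\gamma^2\varsigma^2/4$. For $\gamma=1$ it equals $-\frac N2\log(1-\varsigma/2)\ge N\varsigma/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:markov}]
By the Markov property, $\pi_i(a\mid x^{-i})$ is proportional to $\varpi(a)w(a)$, where $w$ is a product of at most two factors in $[\sigma,1/\sigma]$. Hence $\pi_i(a\mid x^{-i})/\varpi(a)\in[\sigma^4,\sigma^{-4}]$, which gives $\kappa=\sigma^{-8}$.

Given a state $y$, the sequence is an inhomogeneous Markov chain. For suitable functions $h_i\ge0$, its transition probabilities are
\[
\frac{P(a,b)h_i(b)}{\sum_{b'}P(a,b')h_i(b')}\ \ge\ \sigma^2\,\frac{\varpi(b)h_i(b)}{\sum_{b'}\varpi(b')h_i(b')} .
\]
It can thus be built so that each transition, independently with probability $\sigma^2$, ignores the current value. For $i<j$, let $E$ be the event that no transition between $i$ and $j$ does so. This event is independent of $X^i$, and on its complement $X^j$ is independent of $X^i$. Put $\tau=\sqrt{1-\sigma^2}$. For centered $g_i$ and $g_j$, Cauchy--Schwarz gives
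\[
\bigl|\E[g_i(X^i)g_j(X^j)]\bigr|=\bigl|\E[g_i(X^i)\mathbf 1_E\,g_j(X^j)]\bigr|\le\tau^{j-i}\|g_i\|_2\|g_j\|_2 .
\]
Summing over $i$ and $j$ gives Assumption~\ref{ass:si} with constant $(1+\tau)/(1-\tau)\le4\sigma^{-2}$. The last claim follows from Corollary~\ref{cor:cosine}.
\end{proof}

\end{document}
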